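\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Isolation of the ground state in the sublinear Lane--Emden problem:
the sharp H\"older exponent
\thanks{2020 \textit{Mathematics Subject Classification}. 35J25, 35J61, 35P30.}
\thanks{\textit{Key words and phrases}. sublinear, ground state, spectral gap,
Picone identity, H\"older domain.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

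\begin{abstract}
We study solutions of either sign of
\[
-\Delta u=|u|^{q-2}u\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
\]
where $1<q<2$ and $\Omega\subset\R^N$ is a bounded domain. The positive solution
and the first $q$-eigenvalue were known to be isolated in $C^1$ domains, and in
Lipschitz domains under a restriction on $q$. We prove that they are isolated,
for \textit{every} $q\in(1,2)$, in \textit{every} domain of class $C^{0,\alpha}$
with $\alpha>1/2$, and thus in all Lipschitz domains. The exponent $1/2$ is
\textit{sharp} for $N\geq3$: we construct a star-shaped $C^{0,1/2}$ domain in
which sign-changing solutions accumulate at the positive one. The same happens
in a planar Jordan domain. Hence, for each $N\geq2$, connectedness alone does not
make the first $q$-eigenvalue isolated.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\geq2$, be a bounded domain (an open and connected
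set), and let $1<q<2$. This article concerns the sublinear Lane--Emden problem
\[
\left\{
\begin{array}{lll}
-\Delta u=|u|^{q-2}u & \mathrm{in} & \Omega,\\
u=0 & \mathrm{on} & \partial\Omega.
\end{array}
\right.\tag{$P$}
\]
By a solution we mean a critical point, of either sign, of
\[
I(u):=\int_\Omega\Big(\frac12|\nabla u|^2-\frac1q|u|^q\Big),\qquad u\in H_0^1(\Omega).
\]
Solutions are bounded and belong to $C^2(\Omega)$. Exactly one of them is
positive \cite{BO}. We call it the \textit{ground state} and denote it by
$w=w_\Omega$. The global minimizers of $I$ are $\pm w$.

A number $\lambda$ is a \textit{$q$-eigenvalue} of $\Omega$ if
$-\Delta v=\lambda\|v\|_q^{2-q}|v|^{q-2}v$ for some
$v\in H_0^1(\Omega)\setminus\{0\}$. By homogeneity, the $q$-eigenvalues are the
numbers $\|u\|_q^{q-2}$, where $u$ runs over the nontrivial solutions of $(P)$.
The first one is the sharp Poincar\'e--Sobolev constant
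\[
\lambda_1(\Omega;q):=\min_{v\in H_0^1(\Omega)\setminus\{0\}}
\frac{\|\nabla v\|_2^2}{\|v\|_q^2}=\|w\|_q^{q-2}.
\]
We refer to \cite{BF3} for a survey of this spectral theory.

A basic question is whether $\lambda_1(\Omega;q)$ is \textit{isolated} among the
$q$-eigenvalues. For $q=2$ this is classical, and the first eigenvalue of the
$p$-Laplacian is also isolated in every bounded domain \cite{A,L}. For $q<2$,
Brasco and Franzina found that isolation fails in open sets with infinitely many
components \cite{BF2,BF3}. The best positive result that we know of is due to
Brasco, De Philippis and Franzina \cite{BDF}. They proved that $w$ and
$\lambda_1(\Omega;q)$ are isolated if $\Omega$ is of class $C^1$. They also
treated Lipschitz sets, provided $q$ exceeds a threshold determined by the
opening of the interior cones. This gap is used in the study of the long-time
behavior of sign-changing solutions of the porous medium equation \cite{BV}.

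These works leave two questions open. Is $\lambda_1(\Omega;q)$ isolated in every
bounded \textit{connected} open set? If not, how much boundary regularity is
needed, and is Lipschitz regularity enough for all $q$? We answer both below.

\subsection{Isolation for $\alpha>1/2$}

We say that $\Omega$ is of class $C^{0,\alpha}$ if, near each boundary point and
in suitable orthonormal coordinates, it is the region above the graph of an
$\alpha$-H\"older function. The \textit{deficit} of a solution $u$ is
\[
\delta(u):=\int_\Omega(w^q-|u|^q)=\int_\Omega(|\nabla w|^2-|\nabla u|^2)
=\frac{2q}{2-q}\big(I(u)-I(w)\big).
\]

\begin{theorem}\label{t1}
Let $1<q<2$ and let $\Omega$ be a bounded domain of class $C^{0,\alpha}$ with
$\frac12<\alpha\leq1$. Then there is $\delta_0=\delta_0(\Omega,q)>0$ such that
$\delta(u)\geq\delta_0$ for every solution $u\neq\pm w$ of $(P)$.
\end{theorem}

\begin{corollary}\label{c1}
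Under the same assumptions, and in particular in every bounded Lipschitz domain:
\begin{enumerate}
\item $\lambda_1(\Omega;q)$ is isolated among the $q$-eigenvalues of $\Omega$.
\item $w$ is isolated in $L^1(\Omega)$ among the solutions of $(P)$.
\end{enumerate}
\end{corollary}

\begin{remark}\strut
\begin{enumerate}
\item The proof in \cite{BDF} linearizes $(P)$ at $w$ and relies on a compact
embedding with weight $w^{q-2}$. At the vertex of a narrow cone this weight
scales like the Hardy potential $|x|^{-2}$, and compactness is lost. We do not
linearize.
\item A bounded open set of class $C^{0,\alpha}$ has finitely many components,
and the deficit is additive over them. So Corollary \ref{c1} also holds without
connectedness.
\end{enumerate}
\end{remark}

Our starting point is the method of Kaufmann, Ramos Quoirin and Umezu
\cite{KRQU}, which builds on \cite{BO,DS,BF1}. They compare an arbitrary
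nonnegative solution with the ground state by means of a Picone inequality, and
conclude that the two coincide when the solution is positive on the relevant
set. We make the same comparison for a sign-changing solution $u$, and keep the
remainder in Picone's identity. With $\delta=\delta(u)$ small, the steps are:
\begin{itemize}
\item the functions $z=w-u$ and $y=w+u$ are positive and superharmonic, and
$\int_\Omega|\nabla z||\nabla y|\leq C\delta\log(1/\delta)$ (Lemma \ref{lpic});
\item a definite part of the deficit is carried by a single length scale $\rho$,
which is at most a positive power of $\delta$ (Proposition \ref{pcon});
\item a Rellich form $B(z,y)$, which for smooth $\Omega$ is a boundary integral
of $\partial_\nu z\,\partial_\nu y$, is at most $C\delta\log(1/\delta)$
(Lemma \ref{lup});
\item up to logarithms, $B(z,y)$ is at least $\rho^{\frac1\alpha-2}\delta$
(Proposition \ref{plow}).
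\end{itemize}
When $\alpha>1/2$, the last two bounds are incompatible for small $\delta$.

\subsection{A nonisolation result}

We write $x=(x',x_N)\in\R^{N-1}\times\R$ and consider domains of the form
\begin{equation}\label{lens}
\Omega=\{x:\ |x'|<R,\ |x_N|<h(|x'|)\},
\end{equation}
where $h$ is even, positive and real analytic in $(-R,R)$, and tends to $0$ at
$\pm R$.

\begin{theorem}\label{t2}
Let $N\geq2$ and $1<q<2$. There is a domain of the form \eqref{lens} such that:
\begin{enumerate}
\item $(P)$ has sign-changing solutions $u_k$ with $u_k\to w$ in
$H_0^1(\Omega)$. In particular, $\lambda_1(\Omega;q)$ is not isolated.
\item If $N\geq3$, then $\Omega$ is star-shaped and of class $C^{0,1/2}$.
\end{enumerate}
\end{theorem}

Together, the two theorems give:

\begin{corollary}
Let $N\geq3$, $1<q<2$ and $0<\alpha\leq1$. The first $q$-eigenvalue is isolated
in every bounded $C^{0,\alpha}$ domain of $\R^N$ if and only if $\alpha>1/2$.
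\end{corollary}

The solutions $u_k$ change sign close to the rim $\{|x'|=R,\ x_N=0\}$. For $N=2$
the sign change is trapped in a neck. This mechanism goes back to Matano
\cite{M}, and it was used for $(P)$ in dumbbell domains in \cite{BMPTW}. For
$N\geq3$ our profile $h$ is strictly decreasing on $[0,R)$, so there are no
necks. Heuristically, the slope of $h$ pushes the nodal set towards the rim,
while its curvature pulls it towards the axis. The two effects can balance where
$|h'|$ is as small as $h$, and $C^{0,1/2}$ regularity just allows this. The proof
uses sub- and supersolutions made of two ground states. We compare these by a
reflection, in the spirit of the moving plane method \cite{GNN}.

\subsection*{Final remarks}

We do not know whether isolation can fail in a \textit{planar} domain of class
$C^{0,\alpha}$ with $\alpha\leq1/2$. The proof of Theorem \ref{t1} uses the
linearity of $\Delta$, and we make no claim about the $p$-Laplacian.

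\medskip

Section 2 contains the consequences of Picone's identity. In Section 3 we find
the scale at which the deficit concentrates. Theorem \ref{t1} and Corollary
\ref{c1} are proved in Section 4, and Theorem \ref{t2} in Section 5.

\subsection*{Notation}

\begin{itemize}
\item $f(s):=|s|^{q-2}s$, $\gamma:=\frac{2}{2-q}$ and $s^\pm:=\max(\pm s,0)$.
\item $\|\cdot\|_r$ is the norm of $L^r(\Omega)$ and $\langle\cdot,\cdot\rangle$
is the scalar product of $L^2(\Omega)$. Functions in $H_0^1$ are extended by zero.
\item $P_t$ is the Dirichlet heat semigroup of $\Omega$, and
$G_t(x):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$.
\item $\mathcal T:=\int_0^\infty P_t1\,dt$ is the torsion function of $\Omega$.
\item If $U$ is a ball, $U/k$ is the concentric ball with radius divided by $k$.
\item In Sections 2--4, the positive constants $c,C$ depend only on $\Omega$,
$\alpha$ and $q$.
\end{itemize}

\section{Comparison with the ground state}

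No boundary regularity is needed in this section. The first lemma is known
\cite{BO,DS,BPZ}. We include its short proof.

\begin{lemma}\label{lcomp}
Let $D$ be a bounded open set and $u,v\in H^1(D)\cap L^\infty(D)$, with $u\geq0$
and $v>0$. If $-\Delta u\leq u^{q-1}$ and $-\Delta v\geq v^{q-1}$ weakly in $D$,
and $(u-v)^+\in H_0^1(D)$, then $u\leq v$.
\end{lemma}

\begin{proof}
Put $u_\varepsilon=u+\varepsilon$, $v_\varepsilon=v+\varepsilon$ and
$\varphi=(u_\varepsilon^2-v_\varepsilon^2)^+$. On $\{u>v\}$, Picone's identity reads
\[
\nabla u\cdot\nabla\frac{\varphi}{u_\varepsilon}
-\nabla v\cdot\nabla\frac{\varphi}{v_\varepsilon}
=(u_\varepsilon^2+v_\varepsilon^2)\Big|\nabla\log\frac{u_\varepsilon}{v_\varepsilon}\Big|^2\geq0.
\]
Hence $\int_Dv^{q-1}\varphi/v_\varepsilon\leq\int_Du^{q-1}\varphi/u_\varepsilon$.
The last integrand is at most $2u^q$. Fatou's lemma and dominated convergence give
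$\int_{\{u>v\}}(v^{q-2}-u^{q-2})(u^2-v^2)\leq0$, so $\{u>v\}$ is null.
\end{proof}

In any bounded open set $D$, a nonnegative minimizer of the energy is positive
in every component, because $q<2$. By Lemma \ref{lcomp} it is the only positive
solution. We denote it by $w_D$. It increases with $D$ and has the symmetries of
$D$. Moreover, for every solution $u$ of $(P)$,
\begin{equation}\label{basic}
|u|\leq w,\qquad w\geq c\dist(\cdot,\partial\Omega)^\gamma,\qquad
\mathcal T\leq\frac{w^{2-q}}{2-q}.
\end{equation}
The first bound holds because $u^\pm$ are subsolutions. The second follows by
comparison with balls and scaling. The third follows from
$-\Delta(w^{2-q})\geq2-q$ and the maximum principle on subdomains exhausting
$\Omega$.

Until the end of Section 4, $u\neq\pm w$ is a solution of $(P)$, and
\[
z:=w-u,\qquad y:=w+u,\qquad\zeta:=\frac uw,\qquad\delta:=\delta(u),\qquad
\ell:=\log\frac1\delta.
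\]
By \eqref{basic}, $z$ and $y$ are nonnegative, nontrivial and superharmonic. So
they are positive, $|\zeta|<1$ and $\delta>0$. We always assume that $\delta$ is
small in terms of $\Omega$, $\alpha$ and $q$. Note that
\begin{equation}\label{def}
\int_\Omega\nabla z\cdot\nabla y=\delta,\qquad
\frac\delta q\leq\int_\Omega w^q(1-|\zeta|)\leq\delta,\qquad
\int_\Omega zy\leq C\delta.
\end{equation}

\begin{lemma}\label{lpic}\strut
\begin{enumerate}
\item $\displaystyle\int_\Omega w^2|\nabla\zeta|^2\leq\delta$.
\item $\displaystyle\mathcal E:=\int_\Omega\Big(\frac yz|\nabla z|^2+\frac zy|\nabla y|^2\Big)\leq C\delta\ell$.
\item $\displaystyle\int_{\{\zeta<1/2\}}w^{q-1}\min(z,y)\geq c\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ be Lipschitz on $[-1,1]$. Since
$w\nabla\zeta=\nabla u-\zeta\nabla w$, the functions $w\Theta(\zeta)$ and
$u\Theta(\zeta)$ lie in $H^1(\Omega)$. They are bounded by a multiple of $w$, so
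they lie in $H_0^1(\Omega)$. We test the equation of $u$ with the first and the
equation of $w$ with the second. Subtracting gives the Picone-type identity
\begin{equation}\label{pic}
\int_\Omega w^2\Theta'(\zeta)|\nabla\zeta|^2
=\int_\Omega w^q\big(f(\zeta)-\zeta\big)\Theta(\zeta).
\end{equation}
(A similar factorization is used in \cite{LM}.) We also have
$|f(\zeta)-\zeta|\leq1-|\zeta|$.
\begin{enumerate}
\item Take $\Theta(s)=s$ and use \eqref{def}.
\item Let $\Theta$ run through the truncations of $\artanh$. By monotone
convergence,
\[
\int_\Omega\frac{w^2|\nabla\zeta|^2}{1-\zeta^2}
\leq\frac12\int_\Omega w^q(1-|\zeta|)\log\frac{2}{1-|\zeta|}\leq C\delta\ell.
\]
For the last inequality, split $\Omega$ according to whether $1-|\zeta|\geq\delta$
or not. Since $\log(y/z)=2\artanh\zeta$, we obtain
\[
\mathcal E=2\int_\Omega\nabla z\cdot\nabla y+\int_\Omega zy\Big|\nabla\log\frac yz\Big|^2
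=2\delta+4\int_\Omega\frac{w^2|\nabla\zeta|^2}{1-\zeta^2}\leq C\delta\ell.
\]
\item By concavity, $f(s)-s\geq c(1-s)$ on $[\frac12,1]$. So \eqref{pic} with
$\Theta=1$ gives
\[
c\int_{\{\zeta\geq1/2\}}w^q(1-|\zeta|)\leq\int_{\{\zeta<1/2\}}w^q(1-|\zeta|).
\]
The claim follows from \eqref{def}, because $w(1-|\zeta|)=\min(z,y)$.\qedhere
\end{enumerate}
\end{proof}

\section{Concentration of the deficit}

In this section and the next, $\Omega$ is of class $C^{0,\alpha}$ with
$\frac12<\alpha\leq1$. We use this only as follows. There are $c_0,\tau_0>0$ and
finitely many \textit{charts} $(U,e)$, each consisting of an open ball and a
unit vector, such that the balls $U/4$ cover $\overline\Omega$ and
\begin{equation}\label{chart}
B_{c_0\tau^{1/\alpha}}(x+\tau e)\subset\Omega
\qquad\mbox{for all }x\in\Omega\cap U,\quad0<\tau\leq\tau_0.
\end{equation}
Near a boundary point, $e$ is the vertical direction of the graph. Near an
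interior point, any $e$ will do.

\begin{lemma}\label{lstab}
After replacing $u$ by $-u$ if necessary, $\|z\|_1\leq C\delta^{c}$.
\end{lemma}

\begin{proof}
Fix a smooth connected open set $\Omega'\Subset\Omega$ containing all points of
$\Omega$ at distance at least $c_0\tau_0^{1/\alpha}$ from $\partial\Omega$. Let
$\bar\zeta$ be the mean of $\zeta$ over $\Omega'$. We choose the sign of $u$ so
that $\bar\zeta\geq0$. Poincar\'e's inequality and Lemma \ref{lpic}(1) give
$\int_{\Omega'}|\zeta-\bar\zeta|\leq C\delta^{1/2}$, and \eqref{def} gives
$\int_{\Omega'}(1-|\zeta|)\leq C\delta$. Hence
$\int_{\Omega'}(1-\zeta)\leq C\delta^{1/2}$.

Let $(U,e)$ be a chart and $0<r<\tau_0$. For $x\in\Omega\cap U$ we have
$x+\tau_0e\in\Omega'$. By \eqref{basic} and \eqref{chart},
$w\geq cr^{\gamma/\alpha}$ on the segment from $x+re$ to $x+\tau_0e$. Integrating
$\partial_e\zeta$ along these segments and using Lemma \ref{lpic}(1), we get
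\[
\int_{\Omega\cap U}z(x+re)\,dx\leq C\int_{\Omega\cap U}\big(1-\zeta(x+re)\big)\,dx
\leq Cr^{-\gamma/\alpha}\delta^{1/2}.
\]
Also $\|z-z(\cdot+re)\|_1\leq Cr\|\nabla z\|_2\leq Cr$. Summing over the charts
gives $\|z\|_1\leq C(r+r^{-\gamma/\alpha}\delta^{1/2})$. Now choose $r$ with
$r^{1+\gamma/\alpha}=\delta^{1/2}$.
\end{proof}

We keep this choice of sign from now on.

\begin{proposition}\label{pcon}
There are numbers $a,b,\rho>0$, a chart $(U,e)$ and a Lipschitz function
$g\not\equiv0$ with compact support in $\Omega\cap(U/4)$ such that:
\begin{enumerate}
\item $0\leq g\leq\min(2z/a,2y/b)$, and $\mathcal T\leq\rho^2$ on $\{g>0\}$.
\item $\|\nabla g\|_2\leq\ell^2\rho^{-1}\|g\|_2$ and
$\delta/(ab)\leq C\ell^2\rho^{-2}\|g\|_2^2$.
\item $c\delta\leq\rho\leq\delta^{c}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set where $\min(z,y)<\delta^2$ contributes at most $C\delta^2$ to the
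integral in Lemma \ref{lpic}(3). The rest of $\{\zeta<1/2\}$ is covered by at
most $C\ell^2$ sets
\[
E=\{\zeta<1/2,\ a\leq z<2a,\ b\leq y<2b\},
\]
where $a,b\geq\delta^2/2$ are powers of $2$. One of these sets contributes at
least $c\delta\ell^{-2}$. On it $w<2z<4a$ and $y<2w$. Therefore
\begin{equation}\label{pig}
b\leq8a\qquad\mbox{and}\qquad a^{q-1}b\,|E|\geq c\delta\ell^{-2}.
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[1,2]$ and supported in
$[\frac12,4]$. Set $g_0:=\chi(z/a)\chi(y/b)\in H_0^1(\Omega)\cap C^1(\Omega)$. On
$\{g_0>0\}$ we have $w=(z+y)/2\leq18a$. By \eqref{basic}, $g_0$ satisfies (1) with
\[
\rho^2:=\frac{(18a)^{2-q}}{2-q}.
\]
Lemma \ref{lpic}(2) and \eqref{pig} give
\begin{equation}\label{g0}
\|\nabla g_0\|_2^2\leq\frac{C\mathcal E}{ab}\leq\frac{C\delta\ell}{ab},\qquad
\|g_0\|_2^2\geq|E|\geq\frac{c\rho^2\delta}{ab\,\ell^2}.
\end{equation}
Take a smooth partition of unity on $\overline\Omega$ subordinate to the balls
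$U/4$. For one of its members $\psi$, the function $\psi g_0$ still satisfies
these two norm bounds, with other constants (use Poincar\'e's inequality). The
same is true of $g:=\min(\psi g_0,\varphi)$, if
$0\leq\varphi\in C_c^\infty(\Omega)$ is close enough to $\psi g_0$ in
$H_0^1(\Omega)$. This $g$ satisfies (1) and (2), since $\ell$ is large.

The bound $\rho\geq c\delta$ follows from $a\geq\delta^2/2$. By (2) and the
Faber--Krahn inequality, $|\{g>0\}|\geq c\rho^N\ell^{-2N}$. On this set
$z\geq a/2=c\rho^\gamma$. Lemma \ref{lstab} then yields
$\rho^{N+\gamma}\leq C\ell^{2N}\delta^c$, which completes the proof of (3).
\end{proof}

\section{Boundary estimates and isolation}

Let $(U,e)$ be the chart given by Proposition \ref{pcon}. Fix
$0\leq\eta\in C_c^\infty(U)$, depending only on the chart, with $\eta=1$ on
$U/2$. On $\mathcal D:=\{v\in H_0^1(\Omega):\Delta v\in L^2(\Omega)\}$ we define
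the bilinear form
\[
B(v_1,v_2):=-\int_\Omega\big(\Delta(\eta v_1)\,\partial_ev_2+\Delta v_2\,\partial_e(\eta v_1)\big).
\]
In a smooth domain, Rellich's identity \cite{R} shows that
$B(v_1,v_2)=\int_{\partial\Omega}\eta\,|e\cdot\nu|\,\partial_\nu v_1\,\partial_\nu v_2$.
Our domain need not have a normal, so we obtain the sign of $B$ from one-sided
translations. For the use of such translations in boundary regularity, see
\cite{Sa}.

\begin{lemma}\label{lpos}
If $v_i,V_i\in\mathcal D$ and $0\leq v_i\leq V_i$ for $i=1,2$, then
$0\leq B(v_1,v_2)\leq B(V_1,V_2)$.
\end{lemma}

\begin{proof}
By bilinearity, it suffices to prove the first inequality. Put
$v:=\eta v_1\in\mathcal D$. For $0\leq\varphi\in C_c^\infty(\R^N)$, we test
$-\Delta v$ with $\varphi\min(v/\varepsilon,1)$ and let $\varepsilon\to0$. Since
$\nabla v$ and $\Delta v$ vanish a.e.\ on $\{v=0\}$, this gives
\[
\int_\Omega\nabla v\cdot\nabla\varphi\leq-\int_\Omega\varphi\,\Delta v.
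\]
By density we may take $\varphi=v_2(\cdot+\tau e)$. For $0\leq\tau\leq\tau_0$,
\eqref{chart} shows that $v(\cdot-\tau e)\in H_0^1(\Omega)$. The left-hand side
is then
\[
\int_\Omega\nabla v(\cdot-\tau e)\cdot\nabla v_2=-\int_\Omega v(\cdot-\tau e)\,\Delta v_2.
\]
Hence
\[
\int_\Omega v(\cdot-\tau e)\,\Delta v_2-\int_\Omega v_2(\cdot+\tau e)\,\Delta v\geq0,
\]
with equality at $\tau=0$. The derivative of this expression at $\tau=0$ is
$B(v_1,v_2)$.
\end{proof}

\begin{lemma}\label{lup}
$B(z,y)\leq C\delta\ell$.
\end{lemma}

\begin{proof}
The equations of $w$ and $u$ give
$-\Delta z\,\partial_ey-\Delta y\,\partial_ez=\frac2q\partial_e(w^q-|u|^q)$. Thus
\[
B(z,y)=-\frac2q\int_\Omega\partial_e\eta\,(w^q-|u|^q)
-\int_\Omega(2\nabla\eta\cdot\nabla z+z\Delta\eta)\,\partial_ey
-\int_\Omega\partial_e\eta\,z\,\Delta y.
\]
The first term is at most $C\delta$. So is the third, because $\Delta y\leq0$ and
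$-\int_\Omega z\Delta y=\delta$. For the second we use
\[
\int_\Omega|\nabla z||\nabla y|\leq\frac{\mathcal E}{2},\qquad
\int_\Omega z|\nabla y|\leq\mathcal E^{1/2}\Big(\int_\Omega zy\Big)^{1/2},
\]
together with Lemma \ref{lpic}(2) and \eqref{def}.
\end{proof}

For the lower bound we write $Z:=2z/a$ and $Y:=2y/b$. The next lemma says that
$B(Z,Y)$ limits how fast $\langle\varphi,P_t\varphi\rangle$ can grow when
$\varphi$ is translated into the domain.

\begin{lemma}\label{lheat}
Let $\varphi$ be Lipschitz with $0\leq\varphi\leq g$, and let $0<t\leq1$. Then
\[
-2\langle\partial_e\varphi,P_t\varphi\rangle\leq t\,B(Z,Y)+Ce^{-c/t}\|g\|_2^2.
\]
\end{lemma}

\begin{proof}
Set $v_s:=P_s\varphi$ and $Q(s):=\int_\Omega\eta v_s\,\partial_ev_{t-s}$. Then $Q$
is continuous on $[0,t]$, and
$Q(0)-Q(t)=-2\langle\partial_e\varphi,P_t\varphi\rangle$. For $0<s<t$,
\begin{align*}
-Q'(s)&=-\int_\Omega\big(\eta\,\Delta v_s\,\partial_ev_{t-s}+\Delta v_{t-s}\,\partial_e(\eta v_s)\big)\\
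&=B(v_s,v_{t-s})+\int_\Omega(2\nabla\eta\cdot\nabla v_s+v_s\Delta\eta)\,\partial_ev_{t-s}.
\end{align*}
Since $Z$ and $Y$ are superharmonic and dominate $\varphi$, we have
$0\leq v_s\leq Z$ and $0\leq v_{t-s}\leq Y$. Lemma \ref{lpos} gives
$B(v_s,v_{t-s})\leq B(Z,Y)$.

Outside $U/3$ we have $v_s\leq G_s*\varphi\leq Ce^{-c/s}\|g\|_2$. Also
$\|\Delta v_s\|_2\leq s^{-1}\|g\|_2$. By Caccioppoli's inequality,
$\|\nabla v_s\|_{L^2(\Omega\setminus(U/2))}\leq Ce^{-c/s}\|g\|_2$. Finally,
$\|\nabla v_{t-s}\|_2\leq(t-s)^{-1/2}\|g\|_2$. So the last integral above is at
most $Ce^{-c/t}(t-s)^{-1/2}\|g\|_2^2$. Integrating over $s\in(0,t)$ ends the proof.
\end{proof}

We shall also use the Feynman--Kac formula, which holds in any open set (see
\cite{Si}). Let $(\beta_s)_{0\leq s\leq1}$ be $\sqrt2$ times a standard Brownian
bridge in $\R^N$. Then $P_t$ has the kernel $G_t(x-\tilde x)S_t(x,\tilde x)$, where
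\begin{equation}\label{fk}
S_t(x,\tilde x):=\mathbb P\big[(1-s)x+s\tilde x+\sqrt t\,\beta_s\in\Omega\ \mbox{ for all }s\in[0,1]\big].
\end{equation}
The reflection principle, applied to each coordinate, gives
\begin{equation}\label{tail}
\mathbb P\big[\max_s|\beta_s|>\ell\big]\leq\varepsilon:=2Ne^{-\ell^2/N}.
\end{equation}

\begin{proposition}\label{plow}
$B(Z,Y)\geq c\,\ell^{-3N-6}\rho^{\frac1\alpha-4}\|g\|_2^2$.
\end{proposition}

\begin{proof}
Set
\[
\tau:=\rho\,\ell^{-3},\qquad\sigma:=\rho^{\frac1\alpha-1}\ell^{-8}\leq1,\qquad
t_j:=(1+\sigma)^j\tau^2.
\]
Let $J$ be the first index with $t_J\geq2^{N+3}\rho^2$. Then
$t_J\leq2^{N+4}\rho^2$ and $J\leq\ell/\sigma$. Define
\[
\varphi(x):=\min_{0\leq r\leq\tau}g(x+re),\qquad\varphi_r:=\varphi(\cdot-re).
\]
These functions are Lipschitz, and $0\leq\varphi_r\leq g$ for $0\leq r\leq\tau$.
We have
$\frac{d}{dr}\langle\varphi_r,P_t\varphi_r\rangle=-2\langle\partial_e\varphi_r,P_t\varphi_r\rangle$.
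So, for $t\leq t_J$, Lemma \ref{lheat} gives
\begin{equation}\label{gainup}
\mathcal G(t):=\langle\varphi_\tau,P_t\varphi_\tau\rangle-\langle\varphi,P_t\varphi\rangle
\leq C\tau\rho^2B(Z,Y)+Ce^{-c/\rho^2}\|g\|_2^2.
\end{equation}
We now bound $\mathcal G(t_j)$ from below for a suitable $j$. Let
\[
d\mu_t:=\varphi(x)\varphi(\tilde x)G_t(x-\tilde x)\,dx\,d\tilde x,\qquad
\Pi(t):=\int S_t\,d\mu_{t_0}.
\]
Each $\mu_t$ has mass at most $\|g\|_2^2$.

\smallskip
\textit{Step 1: $\Pi$ drops between $t_0$ and $t_J$.} We have
$0\leq g-\varphi\leq\int_0^\tau|\partial_eg(\cdot+re)|\,dr$. By Proposition
\ref{pcon}(2), $\|g-\varphi\|_2\leq\ell^{-1}\|g\|_2$ and
\[
\langle g,P_{t_0}g\rangle\geq\|g\|_2^2-t_0\|\nabla g\|_2^2\geq(1-\ell^{-2})\|g\|_2^2.
\]
Hence $\Pi(t_0)=\langle\varphi,P_{t_0}\varphi\rangle\geq\frac12\|g\|_2^2$.

Since $P_t1$ decreases in $t$, we have $P_t1\leq\mathcal T/t\leq\rho^2/t$ on
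$\{g>0\}$. For $x$ in this set, the semigroup property gives
\[
G_t(x-\tilde x)S_t(x,\tilde x)\leq(2\pi t)^{-N/2}P_{t/2}1(x)\leq(2\pi t)^{-N/2}\,\frac{2\rho^2}{t}.
\]
For $t\geq2t_0$ it follows that $G_{t_0}S_t\leq2^{N+1}\rho^2t^{-1}G_{2t_0}$. So
$\Pi(t_J)\leq\frac14\|g\|_2^2$. Therefore there is $j\in\{1,\dots,J\}$ with
\begin{equation}\label{drop}
\Pi(t_{j-1})-\Pi(t_j)\geq\frac{\sigma}{4\ell}\|g\|_2^2.
\end{equation}

\textit{Step 2: translation makes up for the drop.} Put
$S^*(x,\tilde x):=S_{t_j}(x+\tau e,\tilde x+\tau e)$. We claim that
\begin{equation}\label{bridge}
S^*\geq\max(S_{t_{j-1}},S_{t_j})-\varepsilon\qquad\mbox{on }(U/4)\times(U/4).
\end{equation}
Let $t\in\{t_{j-1},t_j\}$. Suppose that $\max_s|\beta_s|\leq\ell$ and that the
path in \eqref{fk} stays in $\Omega$. It also stays in $U$, since $\rho\ell$ is
small. Its translate by $\tau e$ differs from the path defining $S^*$ by at most
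\[
(\sqrt{t_j}-\sqrt{t_{j-1}})\,\ell\leq C\sigma\rho\ell=C\rho^{1/\alpha}\ell^{-7}<c_0\tau^{1/\alpha}.
\]
By \eqref{chart}, the latter path stays in $\Omega$. With \eqref{tail}, this
proves \eqref{bridge}.

\smallskip
\textit{Step 3: conclusion.} By \eqref{bridge}, $S^*-S_{t_j}+\varepsilon\geq0$ on
the support of $\mu_{t_j}$. Also
$\mu_{t_j}\geq(t_0/t_j)^{N/2}\mu_{t_0}\geq c\ell^{-3N}\mu_{t_0}$. Using
\eqref{bridge} again and then \eqref{drop}, we find
\begin{align*}
\mathcal G(t_j)+\varepsilon\|g\|_2^2
&\geq\int(S^*-S_{t_j}+\varepsilon)\,d\mu_{t_j}
\geq c\ell^{-3N}\int(S^*-S_{t_j}+\varepsilon)\,d\mu_{t_0}\\
&\geq c\ell^{-3N}\big(\Pi(t_{j-1})-\Pi(t_j)\big)
\geq c\ell^{-3N-9}\rho^{\frac1\alpha-1}\|g\|_2^2.
\end{align*}
By Proposition \ref{pcon}(3), the last coefficient is at least $\delta^2$, while
$\varepsilon$ and $e^{-c/\rho^2}$ tend to zero faster than any power of $\delta$.
Comparing with \eqref{gainup} and dividing by $\tau\rho^2=\rho^3\ell^{-3}$ gives
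the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that there are solutions $u\neq\pm w$ with arbitrarily small deficit. By
Lemma \ref{lup} and Proposition \ref{pcon}(2),
\[
B(Z,Y)=\frac{4}{ab}B(z,y)\leq\frac{C\delta\ell}{ab}\leq C\ell^3\rho^{-2}\|g\|_2^2.
\]
Proposition \ref{plow} then gives $1\leq C\ell^{3N+9}\rho^{2-\frac1\alpha}$. But
$2-\frac1\alpha>0$, $\rho\leq\delta^c$ and $\ell=\log(1/\delta)$. So the
right-hand side tends to $0$ with $\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Every $q$-eigenvalue other than the first is at least
$(\|w\|_q^q-\delta_0)^{\frac{q-2}{q}}$, where we may assume $\delta_0<\|w\|_q^q$.
This proves (1). Item (2) follows from
$\delta(u)\leq q\|w\|_\infty^{q-1}\|w-u\|_1$.
\end{proof}

\section{Sign-changing solutions near the ground state}

This section contains the proof of Theorem \ref{t2}. The meridian section of the
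domain is a conformal image of the strip
$\Sigma:=\{\omega=\xi+i\theta:|\theta|<1\}$. There are two parameters: a small
$\kappa>0$, depending only on $q$, and a large $K\geq1$, chosen afterwards. For
$k\geq0$ let
\[
a_0:=0,\quad a_{k+1}:=a_k+\frac{2k+K}{\kappa},\quad
b_k:=\frac{a_k+a_{k+1}}2,\quad T_k:=\frac{a_{k+1}-a_k}2,\quad L_k:=e^{-2k}.
\]
Thus
\begin{equation}\label{gap}
e^{-2\kappa T_k}=e^{-K}L_k.
\end{equation}
If $N\geq3$ we set $n_k:=1$ for all $k$. If $N=2$ we set $n_k:=3$ for odd $k$ and
$n_k:=-1$ for even $k$. Define
\[
H(\omega):=\sum_{k\geq1}n_k\big[2+\tanh\kappa(\omega-a_k)-\tanh\kappa(\omega+a_k)\big],
\qquad F(\omega):=\int_0^\omega e^{-H}.
\]
The function $H$ is holomorphic near $\overline\Sigma$, even, and real on the
real axis. The numbers $\kappa a_k$ are at least $1$ apart. So on
$\overline\Sigma$ we have, with absolute constants,
\begin{gather}
|H'|+|H''|\leq C\kappa\exp\Big(-2\kappa\min_{k\geq1}\big||\xi|-a_k\big|\Big),\label{H}\\
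cL_k\leq|F'|\leq CL_k\qquad\mbox{for }a_k\leq\xi\leq a_{k+1}.\label{F}
\end{gather}
In particular $|\im H|\leq1$ for small $\kappa$. Hence
$\re F'\geq\frac12|F'|>0$, and $F$ is injective on the convex set
$\overline\Sigma$. As $\xi\to\pm\infty$, $F$ tends to $\pm R$, where
\begin{equation}\label{R}
0<R\leq CK/\kappa.
\end{equation}
The real part $r:=\re F$ increases with $\xi$ and vanishes for $\xi=0$. The
imaginary part increases with $\theta$ and vanishes for $\theta=0$. So the curve
$\xi\mapsto F(\xi+i)$ is the graph of a function $h$ with the properties listed
after \eqref{lens}, and $F(\Sigma)$ is the region between the graphs of $\pm h$.

We define $\Omega$ by \eqref{lens} with this $h$. Axially symmetric functions on
$\Omega$ are written in the coordinates $\xi\geq0$, $|\theta|<1$ given by
$|x'|+ix_N=F(\xi+i\theta)$.

\begin{lemma}\label{lhol}
If $N\geq3$, then $\Omega$ is star-shaped and of class $C^{0,1/2}$.
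\end{lemma}

\begin{proof}
Here constants may depend on $\kappa$ and $K$. We have
$F'(\xi+i)=|F'|e^{-is(\xi)}$, where
\[
s(\xi)=\sum_{k\geq1}\big[p(\xi-a_k)-p(\xi+a_k)\big],\qquad
p(t):=\frac{\sin2\kappa}{\cosh2\kappa t+\cos2\kappa}.
\]
Every term is positive for $\xi>0$. Thus $h$ is strictly decreasing on $[0,R)$,
and $\Omega$ is star-shaped.

Let $\xi\in I_k:=[a_k,a_{k+1}]$, $k\geq1$. We keep only the term whose $a_j$ is
nearest to $\xi$. Since $p(\xi+a_j)\leq\frac12p(\xi-a_j)$, \eqref{gap} gives
\[
s(\xi)\geq ce^{2\kappa(|\xi-b_k|-T_k)}\geq cL_k|\xi-b_k|.
\]
For an interval $\mathcal I\subset[a_1,\infty)$, put
\[
X(\mathcal I):=\int_{\mathcal I}|F'(\xi+i)|\cos s\,d\xi,\qquad
W(\mathcal I):=\int_{\mathcal I}|F'(\xi+i)|\sin s\,d\xi.
\]
These are the horizontal and vertical extents of the corresponding arc. We claim
that $X^2\leq CW$. If $\mathcal I\subset I_k$, then $X\leq CL_k|\mathcal I|$ and
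$W\geq cL_k^2|\mathcal I|^2$, so the claim holds. It then also holds if
$\mathcal I$ is contained in two adjacent intervals $I_k$. Otherwise, let $k$ be
the least index with $I_k\subset\mathcal I$. Then
\[
X\leq C\sum_{j\geq k-1}L_j|I_j|\leq CL_k|I_k|,\qquad W\geq cL_k^2|I_k|^2,
\]
and the claim follows again.

Hence the inverse function $h^{-1}$, with $h^{-1}(0)=R$, is $\frac12$-H\"older
near $0$. Near $(R,0,\dots,0)$, the domain is given by
\[
x_1<\big(h^{-1}(|x_N|)^2-x_2^2-\dots-x_{N-1}^2\big)^{1/2},
\]
which is a $C^{0,1/2}$ graph. The other points of the rim are obtained by
rotation, and the rest of $\partial\Omega$ is smooth.
\end{proof}

\begin{lemma}\label{ldec}
If $\kappa$ is small in terms of $q$, then $w\leq C(q)e^{-\gamma H(\xi)}$ for all
sufficiently large $\xi$.
\end{lemma}

\begin{proof}
In the coordinates $(\xi,\theta)$, the Laplacian of $\R^N$ acts on axially
symmetric functions as $|F'|^{-2}\mathcal L$, where
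$\mathcal L:=\Delta+\frac{N-2}{r}\nabla r\cdot\nabla$. Moreover
$|\nabla r|/r\to0$ as $\xi\to\infty$. Let
\[
\overline w:=\Psi(\xi)\cos\theta,\qquad\Psi(\xi):=M_1e^{-\gamma H(\xi)}+M_2e^{-\xi/4},
\]
with $M_1,M_2>0$. By \eqref{H}, for small $\kappa$ we have
$|\Psi'|,|\Psi''|\leq\Psi/4$ and $|F'|\leq2e^{-H(\xi)}$. So
$-\mathcal L\overline w\geq\overline w/2$ for $\xi>\xi_0$, with $\xi_0$
independent of $M_1,M_2$. We choose $M_1=M_1(q)$ so that
$\overline w^{\,2-q}\geq2|F'|^2$. Then $\overline w$ is a supersolution in
$\Omega\cap\{\xi>\xi_0\}$, and it belongs to $H^1$ there. Next we choose $M_2$ so
that $\overline w>\|w\|_\infty$ near $\xi=\xi_0$. Lemma \ref{lcomp} gives
$w\leq\overline w$. The term with $M_2$ is negligible at infinity, because
$H(\xi)=o(\xi)$.
\end{proof}

For $b>0$ we define
\[
\psi_b:=w_{\Omega\cap\{\xi<b\}}-w_{\Omega\cap\{\xi>b\}}\in H_0^1(\Omega).
\]
This function is nondecreasing in $b$, and it solves the equation away from the
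interface $\{\xi=b\}$. To compare its two slopes at the interface we remove the
first order term of $\mathcal L$. Let $m:=(N-2)/2$. Away from the axis, an
axially symmetric function $\varphi\geq0$ is a solution (or subsolution) if and
only if $v=r^m\varphi$ is a solution (or subsolution) of
\begin{equation}\label{strip}
-v_{\xi\xi}-v_{\theta\theta}=A(\omega,v)\,v^{q-1},\qquad
A(\omega,v):=|F'(\omega)|^2\,\Gamma(r,v^{2-q}),
\end{equation}
where $\Gamma(r,s):=r^{m(2-q)}-m(m-1)r^{-2}s$. We fix $v_0>0$ so that, for $r$
near $R$ and $0\leq s\leq v_0^{2-q}$, the function $\log\Gamma$ is smooth with
bounded gradient and
\begin{equation}\label{Gam}
\partial_r\log\Gamma\geq\frac{m(2-q)}{2R}.
\end{equation}
For $N=2$ we simply have $\Gamma\equiv1$. Given $b$ and a sign
$\epsilon\in\{-1,1\}$, we put
\[
\omega_\pm:=b\pm\epsilon t+i\theta,\qquad
D(t,\theta,v):=\log A(\omega_+,v)-\log A(\omega_-,v).
\]

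\begin{lemma}\label{lref}
There are $\kappa>0$ and $C_*>0$, depending only on $q$, with the following
property. Let $T\geq3$, and let $b-T$ be large in terms of $N$, $q$ and $K$.
Suppose that, for $|\theta|\leq1$ and $0\leq v\leq v_0$,
\begin{equation}\label{D}
D\geq C_*\,t\,e^{-2\kappa T}\quad\mbox{if }0\leq t\leq2,\qquad
D\geq-\tfrac14e^{2\kappa(t-T)}\quad\mbox{if }2\leq t\leq T.
\end{equation}
Then $\psi_b$ is a weak subsolution of $(P)$ if $\epsilon=-1$, and a weak
supersolution if $\epsilon=1$.
\end{lemma}

\begin{proof}
Let $w_\pm$ be the positive solution in $\Omega\cap\{\pm\epsilon(\xi-b)>0\}$. We
have to show that $w_+-w_-$ is a subsolution. Put
$v(t,\theta):=(r^mw_-)(\omega_-)$. By Lemma \ref{ldec}, $v$ is uniformly small on
$\{0\leq t\leq T+1\}$ when $b-T$ is large.

We first claim that
\begin{equation}\label{sch}
v+|v_t|\leq C(q)\,A(\omega_-,v)\,v^{q-1}\qquad\mbox{for }1\leq t\leq T.
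\end{equation}
Fix $t_0\in[1,T]$, and set $A_0:=R^{m(2-q)}e^{-2H(b-\epsilon t_0)}$ and
$\tilde v:=A_0^{-1/(2-q)}v$. On the rectangle $|t-t_0|<1$, $|\theta|<1$ we have
\[
-\Delta\tilde v=\frac{A}{A_0}\tilde v^{q-1}=d_1\tilde v^{q-1}+d_2\tilde v.
\]
For small $\kappa$ and large $b-T$, we have $\frac12\leq A/A_0\leq2$, and the
$C^1$ norms of $d_1(t,\theta)$ and $d_2(t,\theta)$ are at most $3$. Lemma
\ref{ldec} gives $\tilde v\leq C(q)$. Lemma \ref{lcomp}, applied to a small
multiple of $\cos\frac{\pi(t-t_0)}2\cos\frac{\pi\theta}2$ and to
$2^{1/(2-q)}\tilde v$, gives $\tilde v(t_0,\theta)\geq c(q)(1-|\theta|)$. The
$W^{2,p}$ and Schauder estimates up to a flat boundary \cite{GT} bound the $C^2$
norm of $\tilde v$ on $\{|t-t_0|\leq\frac12\}$ by $C(q)$. Since $\tilde v_t=0$
for $\theta=\pm1$, we get at $t=t_0$
\[
\tilde v+|\tilde v_t|\leq\tilde v+C(q)(1-|\theta|)\leq C(q)\tilde v\leq C(q)\tilde v^{q-1}.
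\]
This is \eqref{sch}.

Now fix a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=0$ for $t\leq1$ and
$\vartheta=1$ for $t\geq2$. On $[0,T]$ set
\[
\phi(t):=\vartheta(t)e^{2\kappa(t-T)},\qquad\chi:=(1-\phi)^\gamma.
\]
Then $\chi^{q-1}=(1-\phi)^{\gamma-2}$ and $\chi^{2-q}=(1-\phi)^2\leq1-\phi$. By
\eqref{strip} and \eqref{sch},
\[
-\Delta(\chi v)\leq A(\omega_-,v)\,(\chi v)^{q-1}\big[1-\phi+C_1(|\phi'|+|\phi''|)\big],
\]
with $C_1=C_1(q)$. Next, $0\leq v^{2-q}-(\chi v)^{2-q}\leq2\phi v^{2-q}$. As $v$
is small, this gives
\[
A(\omega_+,\chi v)\geq e^{-\phi/4}A(\omega_+,v)\geq\big(1+D-\tfrac14\phi\big)A(\omega_-,v).
\]
Hence $-\Delta(\chi v)\leq A(\omega_+,\chi v)(\chi v)^{q-1}$, provided that
\begin{equation}\label{need}
C_1(|\phi'|+|\phi''|)\leq\tfrac34\phi+D.
\end{equation}
For $t\leq1$ the left-hand side vanishes. For $1\leq t\leq2$ it is at most
$C_*e^{-2\kappa T}$, for a suitable $C_*=C_*(q)$. For $t\geq2$ it is at most
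$4C_1\kappa\phi$, and we choose $\kappa$ with $4C_1\kappa\leq\frac12$. In each
case \eqref{need} follows from \eqref{D}.

Let $\mathcal O:=\Omega\cap\{0<\epsilon(\xi-b)<T\}$. The function whose value at
$\omega_+$ is $r(\omega_+)^{-m}\chi(t)v(t,\theta)$ is therefore a subsolution in
$\mathcal O$. It belongs to $H_0^1(\mathcal O)$, since $\chi(T)=0$. By Lemma
\ref{lcomp} it lies below $w_+$. In particular,
\[
(r^mw_+)(\omega_+)\geq(r^mw_-)(\omega_-)\qquad\mbox{for }0\leq t\leq1.
\]
Both functions vanish on $\Omega\cap\{\xi=b\}$ and are $C^1$ up to this
hypersurface. So $|\nabla w_+|\geq|\nabla w_-|$ on it. If $dS$ denotes its
surface measure, then in the sense of distributions in $\Omega$
\[
-\Delta(w_+-w_-)=f(w_+-w_-)-(|\nabla w_+|-|\nabla w_-|)\,dS\leq f(w_+-w_-).\qedhere
\]
\end{proof}

\begin{proposition}\label{pbar}
Let $\kappa$ be as in Lemma \ref{lref}, and let $K$ be large in terms of $N$ and
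$q$. Then, for all large $k$:
\begin{enumerate}
\item $\psi_{a_k}$ is a subsolution if $n_k>0$, and a supersolution if $n_k<0$.
\item If $N\geq3$, then $\psi_{b_k}$ is a supersolution.
\end{enumerate}
\end{proposition}

\begin{proof}
We check \eqref{D}, using
\begin{equation}\label{Dform}
D=-2\re\big(H(\omega_+)-H(\omega_-)\big)
+\log\frac{\Gamma(r(\omega_+),v^{2-q})}{\Gamma(r(\omega_-),v^{2-q})}.
\end{equation}
\begin{enumerate}
\item Take $b=a_k$ and $\epsilon=-n_k/|n_k|$. Fix $T\geq3$, independent of $k$,
with $C_*e^{-2\kappa T}\leq\kappa/2$. The term $n_k\tanh\kappa(\omega-a_k)$ of $H$
contributes to $D$ the amount
\[
4|n_k|\frac{\sinh2\kappa t}{\cosh2\kappa t+\cos2\kappa\theta}\geq4\tanh\kappa t.
\]
On $\{|\xi-a_k|\leq T\}$, the derivative of the rest of $H$ and the gradient of
$r$ tend uniformly to $0$ as $k\to\infty$. So the other contributions to
\eqref{Dform} are $o(1)\,t$. Hence $D\geq\tanh\kappa t$ on $[0,T]$ for large $k$,
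and \eqref{D} follows.

\item Take $b=b_k$ and $\epsilon=1$, and let $0\leq t\leq T_k$. By \eqref{F},
$r(\omega_+)-r(\omega_-)\geq cL_kt$. We estimate the first term in \eqref{Dform}
by \eqref{H}, and the second by \eqref{Gam} and \eqref{R}. For large $k$ this gives
\[
D\geq c_2\frac{\kappa}{K}L_k\,t-C_2\min(t,1)\,e^{2\kappa(t-T_k)}.
\]
Here $C_2\geq1$ is absolute, and $c_2=c_2(N,q)$ is positive because $m>0$.
Define $T<T_k$ by $e^{-2\kappa T}=4C_2e^{-2\kappa T_k}$. Then $b-T\geq a_k$, and
$T\geq3$ for large $k$. By \eqref{gap},
\[
D\geq\frac{c_2\kappa e^K}{4C_2K}\,t\,e^{-2\kappa T}-\frac14\min(t,1)\,e^{2\kappa(t-T)}.
\]
So \eqref{D} holds as soon as $c_2\kappa e^K\geq4C_2K(C_*+1)$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Item (2) is Lemma \ref{lhol}. For item (1), let $k$ be large and odd. Put
$b:=b_k$ if $N\geq3$, and $b:=a_{k+1}$ if $N=2$. By Proposition \ref{pbar},
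$\psi_{a_k}\leq\psi_b$ are a subsolution and a supersolution in $H_0^1(\Omega)$.
Since $f$ is continuous and increasing, monotone iteration gives a solution $u_k$
of $(P)$ with
\[
\psi_{a_k}\leq u_k\leq\psi_b.
\]
It is positive for $\xi<a_k$ and negative for $\xi>b$.

The sets $\Omega_k:=\Omega\cap\{\xi<a_k\}$ exhaust $\Omega$, so
$I(w_{\Omega_k})\to I(w)$ by the density of $C_c^\infty(\Omega)$. This means that
$\int_\Omega w_{\Omega_k}^q\to\int_\Omega w^q$, and hence $w_{\Omega_k}$
increases to $w$ a.e. Since $w_{\Omega_k}\leq u_k\leq w$ in $\Omega_k$ and
$|u_k|\leq w$, we get $f(u_k)\to f(w)$ in $L^2(\Omega)$. Thus $u_k\to w$ in
$H_0^1(\Omega)$. Finally, $u_k\neq\pm w$ implies $\delta(u_k)>0$. So the
$q$-eigenvalues $\|u_k\|_q^{q-2}$ are larger than $\lambda_1(\Omega;q)$ and
converge to it.
\end{proof}

\end{document}
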